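\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

\title{The Nijenhuis spectrum of compact hermitian symmetric spaces from a single determinant}
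\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the classical compact hermitian symmetric spaces, Bonechi, Qiu and Tarlini found the spectrum of the Nijenhuis tensor built from the Kirillov-Kostant-Souriau and Bruhat-Poisson structures. They proved that it defines a completely integrable system and described its image. We give a short proof of their theorem by linear algebra. A Cayley transform and a Gauss decomposition express the characteristic polynomial of the tensor as a product of principal minors. This gives all the eigenvalues at once, and integrability follows because they fill a polytope of full dimension. The same formula proves maximal rank and complete integrability on the two exceptional spaces.
\end{abstract}

\section{Introduction}

A compact hermitian symmetric space $M$ is an adjoint orbit of a compact group $G$, so it carries the Kirillov-Kostant-Souriau (KKS) symplectic form $\Omega$. As a quotient of the Poisson-Lie group $G$, it also carries the Bruhat-Poisson structure $\pi_0$ \cite{LW}. Khoroshkin, Radul and Rubtsov \cite{KRR} showed that the two are compatible, so that $N=\pi_0\circ\Omega$ is a Nijenhuis tensor.

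The spectrum of $N$ was found in \cite{KRR,Foth} for projective spaces, and by Bonechi, Qiu and Tarlini \cite{BQT} for all classical $G$. Their main theorem is stated family by family in \cite[Sections 7--10]{BQT} and has four parts. The eigenvalues of $N$ are explicit affine functions of the eigenvalues of the moment maps of a chain of subalgebras. They fill an explicit polytope. The tensor $N$ has maximal rank. The collective hamiltonians of the chain are completely integrable for both Poisson structures, with the eigenvalues as action variables.

The proof in \cite{BQT} computes a contravariant connection on Poisson vector bundles and derives from it a matrix differential equation for the moment map. This equation holds in a specially chosen representation, which for quadrics is the spin representation. It produces eigenvalues, and a separate proof of multiplicity freeness in each family shows that none is missing. Bonechi, Qiu, Tarlini and Viviani \cite{BQTV} later obtained the diagonalization through invariant polynomials, again using the special representations. They showed that these do not exist for the exceptional spaces EIII and EVII, where they computed part of the spectrum.

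Our approach is to compute the characteristic polynomial of $N$ at a point $x\in M\subset\g$. Let $\dim M=2d$, and let $\gamma_0$ be the diagonal factor in the Gauss decomposition of
$\exp\big(-ix\log\frac{1+t}{1-t}\big)$. Theorem \ref{thm:det} states that
$$
\det\big(1+t(1-N_x)\big)=(1-t^2)^d\prod_{\alpha>0}\gamma_0^{\,\alpha}.
$$
The proof takes a few lines and is the same for every $M$. For a classical group, the right side is a product of principal minors in the defining representation, and the whole spectrum can be read from it, with multiplicities. It remains to find the values that the eigenvalues take. These fill a $d$-dimensional polytope, so Sard's theorem gives independence. No connection, differential equation, spin representation or multiplicity freeness is needed, and we use no result of \cite{BQT,BQTV}.

Several ingredients are not new. The formula for $N$ in Lemma \ref{lem:N} is due to \cite{BQT}; we derive it directly from the $r$-matrix. The interlacing lemma is classical, and the argument for action variables is that of Guillemin and Sternberg \cite{GS}. The splitting of the $r$-matrix used in Theorem \ref{thm:det} is standard in factorization theory \cite{STS}. The closest relatives of that theorem known to us are the formulas of Lu \cite{Lu} and of Alekseev, Meinrenken and Woodward \cite{AMW}, in which the modular character of the dual Poisson-Lie group compares a Liouville volume with an invariant one.

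Section 2 collects general facts, Section 3 computes $N$, and Section 4 proves the determinant formula. Sections 5--7 prove the theorem of \cite{BQT} for the four classical families; one normalization in its statement has to be corrected (Remark \ref{rem:norm}). Section 8 is not needed for that proof and treats the exceptional spaces.

\medskip
\noindent{\bf Notations.} The Lie algebra $\g$ of the connected group $G$ is compact and simple. We identify it with $\g^*$ through an invariant form $(\,,)$ and fix a triangular decomposition $\g_\C=\n_+\oplus\ft_\C\oplus\n_-$. For an operator or a square matrix $A$ we write
$$\chi(A)=\det\big(1+t(1-A)\big).$$
Between functions of $t$ and $x\in M$, the sign $\doteq$ means equality up to a nonzero factor that depends only on $t$.

\section{Generalities}

\subsection{Poisson-Nijenhuis structures}

Let $M\subset\g$ be an adjoint orbit of dimension $2d$, and let $\pi_0$ be a real analytic Poisson structure compatible with $\Omega^{-1}$. The tensor $N$ sends the KKS hamiltonian vector field of a function to its $\pi_0$-hamiltonian vector field. It has {\it maximal rank} if it has $d$ distinct eigenvalues on a dense open set. We use the basic fact of bihamiltonian geometry \cite{MM}: the functions $I_p=\frac1p\Tr N^p$ satisfy $N^*\dd I_p=\dd I_{p+1}$, and hence are in involution for both brackets.

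\subsection{Collective complete integrability}\label{sec:coll}

The moment map $\mu_\fk$ of a subalgebra $\fk\subset\g$ is the orthogonal projection $M\to\fk$. Given a chain of subalgebras, the algebra $\F$ of {\it collective hamiltonians} is generated by the functions $\psi\circ\mu_\fk$, with $\fk$ in the chain and $\psi$ smooth and invariant on $\fk$. It is {\it completely integrable} if it is Poisson commutative and contains $d$ functions that are independent on a dense open set.

\begin{proposition}\label{prop:crit}
Let $\Lambda=(\lambda_1,\dots,\lambda_d):M\to\R^d$ be continuous, and suppose that
\begin{itemize}
\item[(a)] $\det(\lambda-N)=\prod_j(\lambda-\lambda_j)^2$;
\item[(b)] $\Lambda(M)$ has nonempty interior;
\item[(c)] the power sums $\sum_j\lambda_j^p$ lie in $\F$, and every element of $\F$ is constant on the fibres of $\Lambda$.
\end{itemize}
Then the $\lambda_j$ are distinct, smooth and independent on a dense open set $U$. In particular $N$ has maximal rank. Moreover $\F$ is completely integrable for both brackets.
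\end{proposition}

\begin{proof}
By (a), $I_p=\frac2p\sum_j\lambda_j^p$. The first $d$ power sums are local coordinates on $\R^d$ wherever the $\lambda_j$ are distinct. So by (b) the image of $(I_1,\dots,I_d)$ has nonempty interior, and by Sard's theorem $\dd I_1\wedge\dots\wedge\dd I_d$ is not identically zero. Neither is $\prod_{j<k}(\lambda_j-\lambda_k)^2$, which is a polynomial in the $I_p$. Both are real analytic and $M$ is connected, so both are nonzero on a dense open set $U$. On $U$ the $\lambda_j$ are locally smooth functions of $I_1,\dots,I_d$, and conversely. By (c), $\F$ contains the $I_p$, and on $U$ the differential of any element of $\F$ is a combination of the $\dd I_p$. Hence $\F$ is commutative for both brackets.
\end{proof}

The set $\Lambda(M)$ is called the {\it bihamiltonian polytope}. The $\lambda_j$ are {\it action variables} if their KKS flows on $U$ are periodic with a constant period. This is checked as in \cite{GS}. The gradient $\xi$ of an invariant function $\psi$ at $\mu_\fk(x)$ commutes with $\mu_\fk(x)$. So $\mu_\fk$ is constant along the curve $\Ad_{\exp(-s\xi)}x$, which is therefore the trajectory of $\psi\circ\mu_\fk$. Two cases will occur.
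\begin{itemize}
\item[(i)] $\psi$ is a simple eigenvalue of $-i\mu_{\fu(r)}$, with unit eigenvector $w$. Then $\xi$ is a fixed multiple of $iww^\dagger$.
\item[(ii)] $\mu_{\so(r)}$ has rank two and nonzero eigenvalues $\pm i\psi$. Then $\xi$ is a fixed multiple of $\mu_{\so(r)}/\psi$, the generator of the rotations of a plane.
\end{itemize}
In each case the flow is periodic, and the period depends only on the normalization of $(\,,)$.

\subsection{Interlacing}

For a hermitian matrix $E$, let $E_r$ be its upper left $r\times r$ block, and let $\lambda_{r,1}\le\dots\le\lambda_{r,r}$ be the eigenvalues of $E_r$. The next lemma is Cauchy's interlacing theorem together with its converse \cite{FP}.

\begin{lemma}\label{lem:cauchy}
As $E$ runs over the hermitian $n\times n$ matrices with a given spectrum $(\lambda_{n,j})$, the array $(\lambda_{r,j})$ runs over all solutions of
\begin{equation}\label{eq:GT}
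\lambda_{r+1,j}\le\lambda_{r,j}\le\lambda_{r+1,j+1},\qquad 1\le j\le r<n .
\end{equation}
\end{lemma}

\begin{proof}
By induction and conjugation by $U(n-1)$, it suffices to treat $r=n-1$ with $E_{n-1}$ diagonal. If $(w_1,\dots,w_{n-1},c)$ is the last column of $E$, then
$$\frac{\det(\lambda-E)}{\det(\lambda-E_{n-1})}=\lambda-c-\sum_j\frac{|w_j|^2}{\lambda-\lambda_{n-1,j}}.$$
A quotient of monic real-rooted polynomials of degrees $n$ and $n-1$ has this form, with simple poles and negative residues, exactly when their roots interlace.
\end{proof}

\section{The Bruhat-Poisson structure}

Let $\phi$ be a non compact simple root, that is, one with coefficient $1$ in the highest root. Let $\rho\in\ft$ satisfy $\phi(\rho)=i$ and be annihilated by the other simple roots. From now on $M=\Ad_G\rho$, and $\h$ is the centralizer of $\rho$. Every positive root takes the value $0$ or $i$ on $\rho$. Hence $\ad_x^2=-1$ on $T_xM=[x,\g]$ for all $x\in M$.

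Let $J$ act as $i,0,-i$ on $\n_+,\ft_\C,\n_-$. It preserves $\g$ and equals $\ad_\rho$ on $\h^\perp=[\rho,\g]$. In the right trivialization of $T^*G$, the standard Poisson-Lie structure \cite{LW} is
\begin{equation}\label{eq:piG}
\pi_G(g)(\xi,\eta)=(J\Ad_{g^{-1}}\xi,\Ad_{g^{-1}}\eta)-(J\xi,\eta),
\end{equation}
and $\pi_0$ is its image under $g\mapsto\Ad_g\rho$. The KKS bracket of the linear functions $f_X(x)=(x,X)$ is $\{f_X,f_Y\}=([x,X],Y)$, so $f_X$ has hamiltonian vector field $[x,X]$. These normalizations are those of \cite{BQT}. The two brackets are compatible by \cite{KRR}.

\begin{lemma}\label{lem:N}
For $v\in T_xM$ we have $Nv=v+[x,Jv]$. In particular $N_\rho=0$.
\end{lemma}

\begin{proof}
Write $x=\Ad_g\rho$ and $v=[x,X]$. The pullback of $f_X$ to $G$ has right trivialized differential $v$ at $g$. Since $\Ad_{g^{-1}}v\in\h^\perp$, we have $\Ad_gJ\Ad_{g^{-1}}v=[x,v]$. So (\ref{eq:piG}) gives
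$$\{f_X,f_Y\}_{\pi_0}=([x,v]-Jv,[x,Y])=(v+[x,Jv],Y).$$
At $x=\rho$ we have $[x,Jv]=\ad_\rho^2v=-v$.
\end{proof}

\section{The characteristic polynomial of the Nijenhuis tensor}

\subsection{The determinant formula}

For $x\in M$ and small real $t$, put
$$h=-ix,\qquad z=\frac{1+t}{1-t},\qquad \gamma=z^h=\exp(h\log z)\in G_\C .$$
Being close to the identity, $\gamma$ has a Gauss decomposition $\gamma=\gamma_-\gamma_0\gamma_+$, with $\gamma_\pm\in\exp\n_\pm$ and $\gamma_0\in\exp\ft_\C$.

\begin{theorem}\label{thm:det}
We have $\chi(N_x)=(1-t^2)^d\prod_{\alpha>0}\gamma_0^{\,\alpha}$, where the product is over the positive roots.
\end{theorem}

\begin{proof}
Let $T=\ad_h$ and $S=-iJ$. By Lemma \ref{lem:N}, $1-N_x$ is the restriction of $TS$ to the image of $T$. Computing determinants on $\g_\C$, we get
$$\chi(N_x)=\det(1+tTS)=\det(1+tST).$$
The operator $T$ is diagonalizable, with eigenvalues $0$ and $\pm1$, the latter of multiplicity $d$ each. So $\det(1-tT)=(1-t^2)^d$, and $\Ad_\gamma=z^T$ is the Cayley transform $(1+tT)(1-tT)^{-1}$. With $Q_\pm=\frac12(1\pm S)$ we obtain
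\begin{align*}
1+tST&=Q_+(1+tT)+Q_-(1-tT)\\
&=\big(Q_+\Ad_{\gamma_-\gamma_0}+Q_-\Ad_{\gamma_+}^{-1}\big)\Ad_{\gamma_+}(1-tT).
\end{align*}
On $\n_+\oplus\ft_\C\oplus\n_-$ we have $Q_+=\diag(1,\frac12,0)$ and $Q_-=\diag(0,\frac12,1)$. Order the root vectors by decreasing height. Then $\Ad_{\gamma_-\gamma_0}$ is lower triangular with the same diagonal as $\Ad_{\gamma_0}$, and $\Ad_{\gamma_+}^{-1}$ is upper triangular and unipotent. Therefore
$$Q_+\Ad_{\gamma_-\gamma_0}+Q_-\Ad_{\gamma_+}^{-1}=\begin{pmatrix}A&0&0\\ {*}&1&{*}\\0&0&B\end{pmatrix},\qquad
\det A=\prod_{\alpha>0}\gamma_0^{\,\alpha},\quad\det B=1.$$
Since $\det\Ad_{\gamma_+}=1$, the formula follows.
\end{proof}

We can ignore factors that depend only on $t$, for the following reason. Suppose that
\begin{equation}\label{eq:norm}
\chi(N)\doteq\prod_{j=1}^d\big(1+t(1-\lambda_j)\big)^2\qquad\text{and}\qquad\lambda_j(\rho)=0\ \text{ for all }j.
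\end{equation}
Both sides equal $(1+t)^{2d}$ at $\rho$, so they are equal everywhere. Putting $t=1/(\lambda-1)$ gives condition (a) of Proposition \ref{prop:crit}.

\subsection{Reduction to principal minors}

Let $\g$ be classical of rank $l$, with its usual positive roots. Let $e_1,\dots,e_l$ be orthonormal vectors of weights $\varepsilon_1,\dots,\varepsilon_l$ in the defining representation, and put
$$\Delta_r=\det(e_j^\dagger\gamma e_k)_{j,k\le r}.$$
The vector $e_1\wedge\dots\wedge e_r$ is fixed by $\gamma_+$ and by $\gamma_-^\dagger$, so $\Delta_r=\gamma_0^{\,\varepsilon_1+\dots+\varepsilon_r}$. Inserting the sum of the positive roots in Theorem \ref{thm:det} gives
\begin{equation}\label{eq:minors}
\chi(N)\doteq
\begin{cases}
\Delta_1^2\cdots\Delta_{l-1}^2\,\Delta_l^2&\text{for }\su(l+1)\text{ and }\fsp(l),\\
\Delta_1^2\cdots\Delta_{l-1}^2\,\Delta_l&\text{for }\so(2l+1),\\
\Delta_1^2\cdots\Delta_{l-1}^2&\text{for }\so(2l).
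\end{cases}
\end{equation}

Except for the quadrics, the matrix $h$ has just two eigenvalues, $m$ and $m-1$. Then $E=2(m-h)$ has eigenvalues $0$ and $2$, and $\gamma=\frac{z^m}{1+t}\big(1+t(1-E)\big)$. In a basis that starts with $e_1,\dots,e_l$, this gives
\begin{equation}\label{eq:E}
\Delta_r\doteq\chi(E_r)=\prod_{j=1}^r\big(1+t(1-\lambda_{r,j})\big).
\end{equation}
The upper left $r\times r$ block of $x$ is the moment map of $\fu(r)$. So the $\lambda_{r,j}$ are the numbers $2m-2\tilde\lambda$, where $i\tilde\lambda$ runs over the eigenvalues of $\mu_{\fu(r)}$, as in \cite{BQT}.

\section{$M=Gr(k,n)$}

Here $\g=\su(n)$ and $\rho=\frac in\diag\big((n-k)1_k,-k1_{n-k}\big)$, so $m=(n-k)/n$ and $d=k(n-k)$. We regard $M$ as a $U(n)$-space.

\begin{theorem}\label{thm:A}
The eigenvalues of $N$, each counted twice, are the $\lambda_{r,j}$ with $1\le j\le k$ and $0\le r-j<n-k$. The bihamiltonian polytope is the Gelfand-Tsetlin polytope (\ref{eq:GT}) whose row $r=n$ consists of $k$ zeros and $n-k$ twos. The tensor $N$ has maximal rank. The collective hamiltonians of $\fu(n-1)\supset\dots\supset\fu(1)$ are completely integrable for both brackets, and the eigenvalues are action variables.
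\end{theorem}

\begin{proof}
The matrix $E$ runs over all hermitian matrices with the stated spectrum, so Lemma \ref{lem:cauchy} gives the range of the array $(\lambda_{r,j})$. The inequalities force $\lambda_{r,j}=2$ for $j>k$, and $\lambda_{r,j}=0$ for $r-j\ge n-k$. The remaining $d$ entries are the listed ones, and they vanish at $\rho$. So (\ref{eq:minors}) and (\ref{eq:E}) give (\ref{eq:norm}), and (a) holds.

For (b), we get an interior point by taking the listed $\lambda_{r,j}$ to be a strictly increasing function of $2j-r$ with values in $(0,2)$. For (c), the $p$-th power sum is $\sum_{r<n}\Tr E_r^p$ up to a constant, and $\Lambda$ determines the conjugacy class of every $E_r$. Thus Proposition \ref{prop:crit} applies.

On $U$ the map $\Lambda$ is open, so the listed eigenvalues differ from $0$ and $2$, as well as from each other. Each is then a simple eigenvalue of its block $E_r$, and we are in case (i) of Subsection \ref{sec:coll}.
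\end{proof}

\section{$M=Sp(n)/U(n)$ and $M=SO(2n)/U(n)$}

We write $\so(2n)$ in a basis of isotropic vectors, so that both algebras take the form
$$\g=\left\{\begin{pmatrix}A&B\\-B^\dagger&\bar A\end{pmatrix}:\ A^\dagger=-A,\ B^\tp=\pm B\right\},\qquad\rho=\frac i2\begin{pmatrix}1_n&0\\0&-1_n\end{pmatrix}.$$
The sign is $+$ for $\fsp(n)$ and $-$ for $\so(2n)$. Here $m=\frac12$. Put $q=n$ in the first case and $q=n-1$ in the second, so that $d=q(q+1)/2$.

\begin{theorem}\label{thm:CD}
The eigenvalues of $N$, each counted twice, are the $\lambda_{r,j}$ with $1\le j\le r\le q$. The array $(\lambda_{r,j})_{r\le n}$ fills the polytope defined by (\ref{eq:GT}) and
$$0\le\lambda_{n,1}\le\dots\le\lambda_{n,n}\le2,$$
together with, for $SO(2n)/U(n)$, the equations
\begin{equation}\label{eq:pairs}
\lambda_{n,n}=\lambda_{n,n-1},\quad\lambda_{n,n-2}=\lambda_{n,n-3},\quad\dots,\qquad\lambda_{n,1}=0\ \text{ if $n$ is odd}.
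\end{equation}
The tensor $N$ has maximal rank. The collective hamiltonians of $\fu(n)\supset\dots\supset\fu(1)$ are completely integrable for both brackets, and the eigenvalues are action variables.
\end{theorem}

\begin{proof}
Since $E_n=0$ at $\rho$, formulas (\ref{eq:minors}) and (\ref{eq:E}) give (\ref{eq:norm}), and (a) holds.

Every point of the compact symmetric space $M$ lies on a geodesic through $\rho$. So it has the form $x=e^{Y/2}\rho\,e^{-Y/2}$ with $Y=\left(\begin{smallmatrix}0&B\\-B^\dagger&0\end{smallmatrix}\right)\in\h^\perp$. As $Y$ anticommutes with $\rho$, we get $x=e^Y\rho$, whence
$$E_n=1-\cos\sqrt{BB^\dagger}.$$
A symmetric $B$ can have any singular values: take it diagonal. For antisymmetric $B$, the antilinear map $w\mapsto B\bar w$ has square $-BB^\dagger$, so the nonzero singular values have even multiplicity. They are otherwise arbitrary: take $B$ with $2\times2$ diagonal blocks. Thus the possible spectra of $E_n$ are exactly the stated ones. Conjugation by $U(n)$ and Lemma \ref{lem:cauchy} now give the polytope.

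Under (\ref{eq:pairs}), interlacing forces each pair in row $n$ to equal the entry of row $n-1$ that lies between its members. So row $n-1$ determines row $n$, and it can be any ordered sequence in $[0,2]$. In both cases, then, $\Lambda(M)$ is the set of all interlacing arrays with $q$ rows and entries in $[0,2]$. This gives (b). It also shows that $\Lambda$ determines the conjugacy class of every $E_r$ with $r\le n$. The power sums are $\sum_{r\le q}\Tr E_r^p$, so (c) holds and Proposition \ref{prop:crit} applies. On $U$ the blocks $E_r$ with $r\le q$ have simple spectrum, which is case (i) of Subsection \ref{sec:coll}.
\end{proof}

\begin{remark}\label{rem:norm}
For $SO(2n)/U(n)$, the bounds in \cite[Section 9]{BQT} are printed as $-1$ and $3$ instead of $0$ and $2$. The reason is that the formula used there for $\mu_{\fu(n)}$ is twice the orthogonal projection. The spectrum of $N$ always lies within distance $1$ of $1$, because $T$ and $S$ have norm one.
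\end{remark}

\section{$M=SO(n+2)/SO(n)\times SO(2)$}

Let $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\rho=\diag(0_n,\sigma)$. Then $d=n$ and $l=\lfloor n/2\rfloor+1$. Number the $2\times2$ diagonal blocks from the bottom, and let $e_k$ be a unit $i$-eigenvector of $\sigma$ in the $k$-th plane.

For $1\le k\le(n+1)/2$, let $b_k\sigma$ be the $k$-th diagonal block of $x$, and let $x_k$ be the upper left block of size $n+2-2k$. The pair $(x_k,b_k\sigma)$ is the moment map of $\g_k=\so(n+2-2k)\oplus\so(2)$. The matrix $x_k$ has rank at most two, so its nonzero eigenvalues, if any, are $\pm ia_k$. We take $a_k\ge0$, except that when $x_k$ has size two we fix the sign by $x_k=a_k\sigma$. Thus $a_l=0$ for odd $n$. Put $a_0=1$ and $\beta_k=b_1+\dots+b_k$.

\begin{theorem}\label{thm:B}
The eigenvalues of $N$, each counted twice, are
$$\lambda_k^\pm=1-\beta_k\pm a_k\quad(1\le k<l),\qquad\text{and}\quad\lambda_l=1-\beta_l\ \text{ if $n$ is odd}.$$
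In the coordinates $a_k,b_k$, with the above sign conventions, the bihamiltonian polytope is
\begin{equation}\label{eq:ab}
|a_k|+|b_k|\le a_{k-1}\qquad(1\le k\le(n+1)/2).
\end{equation}
The tensor $N$ has maximal rank. The collective hamiltonians of $\g_1\supset\g_2\supset\cdots$ are completely integrable for both brackets, and the eigenvalues are action variables.
\end{theorem}

\begin{proof}
Write $x=W\sigma W^\tp$, where $W$ is a real matrix with two orthonormal columns, and put $\tau=-i\sigma$. Then $\tau^2=1$ and
$$\gamma=1+W(z^\tau-1)W^\tp=1+2t\,W(1-t\tau)^{-1}\tau\,W^\tp.$$
The orthogonal projector onto $\langle e_1,\dots,e_k\rangle$ is $\frac12(1-R-iK)$, where $R$ projects onto the first $n+2-2k$ coordinates and $K=\diag(0,\sigma,\dots,\sigma)$ has $k$ blocks $\sigma$. The antisymmetric $2\times2$ matrix $W^\tp KW$ equals $\beta_k\sigma$, because $\Tr(\sigma W^\tp KW)=\Tr(xK)=-2\beta_k$. The identity $\det(1+PQ)=\det(1+QP)$ now reduces $\Delta_k$ to a $2\times2$ determinant:
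$$(1-t^2)\Delta_k=\det\big(1-t\tau+t\tau W^\tp(1-R-iK)W\big)=\det\big(1+t\beta_k-t\,\tau W^\tp RW\big).$$
The matrix $\tau W^\tp RW$ has the same nonzero eigenvalues as $RW\tau W^\tp R=-iRxR$. Hence
$$\Delta_k\doteq(1+t\beta_k-ta_k)(1+t\beta_k+ta_k).$$
At $\rho$ we have $\beta_k=1$ and $a_k=0$ for $k\ge1$. So (\ref{eq:minors}) gives (\ref{eq:norm}), and (a) holds.

To find the range, let $u,v$ be the columns of $W$, and split $\R^{n+2}=\R^n\oplus\R^2$. Rotating $u,v$ in their plane, we may assume that their components in $\R^2$ are orthogonal. Then so are their components in $\R^n$. Up to $SO(n)\times SO(2)$, which preserves $a_1$ and $b_1$, we thus have
$$u=\sin\theta\,f_1+\cos\theta\,f_{n+1},\qquad v=\sin\theta'\,f_2+\cos\theta'\,f_{n+2}$$
in the standard basis $(f_j)$. The angles are arbitrary, except that $\sin\theta'=0$ if $n=1$. Then $b_1=\cos\theta\cos\theta'$ and $x_1=a(f_1f_2^\tp-f_2f_1^\tp)$, with $a=\sin\theta\sin\theta'$. Since $b_1\pm a=\cos(\theta\mp\theta')$, the pair $(a_1,b_1)$ takes exactly the values allowed by (\ref{eq:ab}). If $n\ge3$ and $(a_1,b_1)$ is fixed, $x_1$ runs over $a_1$ times the $SO(n)$-orbit of $\diag(0_{n-2},\sigma)$. Induction on $n$ gives (\ref{eq:ab}).

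The $n$ free coordinates $a_k,b_k$ are related to $\Lambda$ by an affine isomorphism, and the inequalities are strict at $a_k=3^{-k}$, $b_k=0$. This gives (b). The power sums are polynomials in the $b_k$ and in $a_k^2=-\frac12\Tr x_k^2$, and $(a_k,b_k)$ determines the adjoint orbit of $\mu_{\g_k}$. This gives (c), so Proposition \ref{prop:crit} applies.

Finally, on $U$ we have $a_k\ne0$ for $k<l$, since $\lambda_k^+\ne\lambda_k^-$. So $a_k$ falls under case (ii) of Subsection \ref{sec:coll}, while $b_k$ generates the rotations of the $k$-th plane. These flows commute and have the same period, so the eigenvalues are action variables.
\end{proof}

Replacing the one signed $a_k$ by $|a_k|$ gives the form of the statement in \cite[Section 10]{BQT}. This completes the proof of the main theorem of \cite{BQT}.

\section{The exceptional spaces}

Now let $\g$ be arbitrary and $G$ simply connected. Let $v_j$ be a unit highest weight vector of the fundamental representation of weight $\omega_j$. The matrix coefficient $\Delta_{\omega_j}(\gamma)=\langle v_j,\gamma v_j\rangle$ equals $\gamma_0^{\,\omega_j}$ whenever $\gamma$ has a Gauss decomposition. In this representation the eigenvalues of $h$ have the form $m_j-s$ with $s$ an integer, the largest being $m_j$ and the smallest $m_j-d_j$. Let $c_{js}(x)$ be the squared norm of the component of $v_j$ in the eigenspace $m_j-s$. With $z=\lambda/(\lambda-2)$, define the monic polynomials
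$$p_j(\lambda)=\sum_{s=0}^{d_j}c_{js}(x)\,\lambda^{d_j-s}(\lambda-2)^s=\lambda^{d_j}z^{-m_j}\Delta_{\omega_j}(z^h).$$

We use two facts about Nijenhuis tensors from \cite[Section 2 and Theorem 6.1]{BKM}. A smooth eigenvalue $\nu$ satisfies $N^*\dd\nu=\nu\,\dd\nu$. On a closed connected manifold, a non-real number that is an eigenvalue at one point is an eigenvalue at every point.

\begin{theorem}\label{thm:E}
On every irreducible compact hermitian symmetric space, including EIII and EVII,
$$\det(\lambda-N)=\prod_jp_j(\lambda)^2.$$
The roots of $\prod_jp_j$ are real, and on a dense open set they are distinct and independent. Hence $N$ has maximal rank, and $I_1,\dots,I_d$ form a completely integrable system for both brackets.
\end{theorem}

\begin{proof}
The sum of the positive roots is $2\sum_j\omega_j$, and the lowest weights of the fundamental representations are a permutation of the $-\omega_j$. So $\sum_jm_j=\sum_j(d_j-m_j)=d/2$ and $\sum_jd_j=d$. By Theorem \ref{thm:det} with $t=1/(\lambda-1)$, the two sides of the formula agree up to a factor independent of $x$. Both equal $\lambda^{2d}$ at $\rho$, so they are equal. The roots are real because $N_\rho=0$.

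On a dense open set, the roots are locally analytic functions with constant multiplicity in each $p_j$. Let $\nu$ be such a root of $p_j$.

{\it The root $\nu$ is not constant on any open set.} Otherwise, by analyticity, that constant would be a root of $p_j$ on all of $M$. But $p_j=\lambda^{d_j}$ at $\rho$, and $p_j=(\lambda-2)^{d_j}$ at the image of $\rho$ under the longest element of the Weyl group.

{\it It is not a root of any other $p_k$.} The subalgebra $\su(2)$ of a simple root $\alpha_r$ with $r\ne j$ kills $v_j$, so its vector fields kill $p_j$ and $\nu$. A common root of $p_j$ and $p_k$ would be killed by all these subalgebras. They generate $\g$, so that root would be constant.

{\it It is a simple root, and $\dd\nu\ne0$ where $\nu\ne0,2$.} At such a point put $z=\nu/(\nu-2)$, fix $\log z$, and let $\gamma=z^h$. Let $v'$ be a unit vector proportional to $X_{-\alpha_j}v_j$, where $X_\alpha$ denotes a root vector. Then $v_j\wedge v'$ is a highest weight vector of weight $2\omega_j-\alpha_j=\sum_{k\ne j}n_k\omega_k$, with $n_k\ge0$. This gives the identity of Fomin and Zelevinsky \cite{FZ}
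$$\Delta_{\omega_j}(\gamma)\langle v',\gamma v'\rangle-\langle v_j,\gamma v'\rangle\langle v',\gamma v_j\rangle=\prod_{k\ne j}\Delta_{\omega_k}(\gamma)^{n_k},$$
first for elements with a Gauss decomposition and then for all by density. Here $\Delta_{\omega_j}(\gamma)=0$ and the right side is nonzero, so $\langle v',\gamma v_j\rangle\ne0$. At fixed $z$, the derivative of $\Delta_{\omega_j}(z^h)$ along the complex vector field of $X_{\alpha_j}$ is $\langle v_j,[X_{\alpha_j},\gamma]v_j\rangle$, a nonzero multiple of $\langle v',\gamma v_j\rangle$. So the differential of $p_j(\lambda)$ in $x$ is nonzero at $\lambda=\nu(x)$. This forces $\nu$ to be simple and $\dd\nu\ne0$.

We have found $d$ distinct eigenvalues on a dense open set. Their differentials are eigenvectors of $N^*$ for distinct eigenvalues, so they are independent. Hence so are $\dd I_1,\dots,\dd I_d$.
\end{proof}

In Bourbaki's numbering, the degrees $d_j$ are $(2,2,3,4,3,2)$ for EIII and $(2,3,4,6,5,4,3)$ for EVII. Their sums are the complex dimensions $16$ and $27$.

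\section{Conclusions}

The characteristic polynomial of $N$ is the square of a product with one factor for each node of the Dynkin diagram. For the classical groups these factors come from principal minors, which explains why Gelfand-Tsetlin variables and their analogues appear in \cite{BQT}. Their coefficients are globally smooth, even where the eigenvalues are not. For EIII and EVII we have found the spectrum and proved integrability, but we have not determined the bihamiltonian polytope.

\end{document}
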